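\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Packing bounds for cubature formulas on convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cubature formula of degree $2n$ has at least as many nodes as there are linearly independent polynomials of degree at most $n$. In this paper we show that, for formulas with positive coefficients, this classical bound is too small by a constant factor on every convex body of dimension at least three, whatever the weight function. The same holds on every planar convex body other than a parallelogram or a centrally symmetric hexagon. On the simplex and the ball the factor is at least the reciprocal of the Cohn-Elkies bound for sphere packings. The results extend to formulas that are only asymptotically exact. In that class the list of exceptions is sharp, and so is the factor for the simplex and the ball in dimensions $8$ and $24$.
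\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cubature formulas and their number of nodes}
The search for multivariate analogues of Gaussian quadrature goes back at least to Radon \cite{Radon}. Let $K\subset\mR^d$ be a convex body and let $d\mu=w\,dx$, with $w$ integrable and positive almost everywhere on $K$. Denote by $\Pi_n$ the space of polynomials of degree at most $n$, and by $D_n\sim n^d/d!$ its dimension. A positive cubature formula of degree $m$ is an identity
\begin{equation}\label{cub}
\int_K q\,d\mu=\sum_{i=1}^{N}\lambda_i\,q(x_i),\qquad q\in\Pi_m,
\end{equation}
with nodes $x_i\in\mR^d$ and coefficients $\lambda_i>0$. The basic problem of the subject is to determine how small $N$ can be, see \cite{Stroud, CMS}.

If $m=2n$ or $m=2n+1$, then no nonzero element of $\Pi_n$ vanishes at all nodes. Therefore
\begin{equation}\label{classical}
N\geq D_n .
\end{equation}
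For $d=1$ Gaussian quadrature gives equality. For $d\geq 2$ and odd degree, M\"oller \cite{Moller} improved (\ref{classical}) for centrally symmetric measures. There are related improvements for the triangle \cite{BS} and the disc \cite{VC}. For fixed $d$, all of these add only terms of lower order in $n$.

In general nothing more can be expected. On the square with a product Chebyshev weight there are formulas with $(1+o(1))D_n$ nodes \cite{MP}. On certain nonconvex domains, equality holds in (\ref{classical}) for all $n$ and $d$ \cite{BSX}. This leaves the question whether (\ref{classical}) is asymptotically sharp on the domains used in practice, such as the triangle, the tetrahedron, the disc or the three-dimensional cube with Lebesgue measure.

The closest earlier results concern the sphere. Yudin \cite{Yudin} improved the leading constant in the corresponding bound for spherical designs by linear programming, and his method allows positive coefficients, see also \cite{Lyubich}. By the correspondences of \cite{Xu1, Xu2}, his bound passes to the ball and the simplex with the Chebyshev weight, for nodes in the domain. In the plane it gains a factor of about $1.09$. This argument relies on rotational symmetry. We know of no earlier improvement of the leading constant for general weights or general convex bodies.

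\subsection{A local model}
In this paper we replace the symmetry of the sphere by a symmetry that appears only in the limit. At scale $1/n$ around an interior point $x$, polynomials of degree $n$ can imitate every plane wave whose frequency lies in a certain convex body $\Omega_x$. This body does not depend on the weight. We obtain the plane waves by mapping $K$ affinely into simplices, and lifting these to spheres by taking square roots of the barycentric coordinates.

Under the same rescaling, a cubature formula becomes a positive measure on $\mR^d$ whose Fourier transform agrees with that of Lebesgue measure inside $2\Omega_x$. The density of the atoms of such a measure is controlled by the Cohn-Elkies bound \cite{CE} for packings by translates of $\Omega_x$. Moreover, the value predicted by (\ref{classical}) can be approached only if $L^2(\Omega_x)$ has an orthogonal basis of exponentials. By the theorem of Lev and Matolcsi \cite{LM}, $\Omega_x$ must then tile space. We determine all convex bodies $K$ for which this happens almost everywhere.

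Several of the ingredients have a history of their own. The body $\Omega_x$ comes from pluripotential theory and Bernstein inequalities \cite{BT, Sar, Baran, BLMR}. Density conditions in the style of Landau \cite{Landau} were proved for polynomials by Berman and Ortega-Cerd\`a \cite{BOC}; they give a local form of (\ref{classical}). Antezana, Marzo and Ortega-Cerd\`a \cite{AMO} used a scaling limit and Fuglede's problem to exclude orthogonal bases of polynomial reproducing kernels on the ball. The relation between sampling lattices and lattice packings is due to Petersen and Middleton \cite{PM}.

\subsection{Contributions and organization}
We prove the following results for positive formulas.
\begin{itemize}
\item On the simplex and the ball, with any weight, $N\geq(\Delta_d^{-1}-o(1))D_n$, where $\Delta_d$ is the Cohn-Elkies bound. The factor exceeds $1.1026$ for $d=2$ and $1.282$ for $d=3$, and it grows exponentially with $d$ (Theorem \ref{main} and Corollary \ref{numbers}).
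\item For $d\geq2$, the bound (\ref{classical}) is not asymptotically sharp for any weight on any convex body other than a parallelogram or a centrally symmetric hexagon (Theorem \ref{strict}).
\item For asymptotically exact formulas both exceptions occur, and the factor $\Delta_d^{-1}$ is optimal for $d=8$ and $d=24$ (Corollary \ref{sharp}).
\end{itemize}

Section \ref{prelims} collects the definitions and the results that we quote. Section \ref{euclid} treats the limiting problem on $\mR^d$, and Section \ref{freq} the bodies $\Omega_x$. The lower bounds are proved in Section \ref{connection}, and the matching constructions are given in Section \ref{lattice}.

\section{Preliminaries}
\label{prelims}

Throughout, $d\geq2$ and $K$, $w$, $\mu$ are as in the introduction. We write $|E|$ for Lebesgue measure, $h_K$ for the support function, $\|\cdot\|$ for the norm of $L^2(\mu)$ and $\|\cdot\|_K$ for the supremum norm on $K$.

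Consider measures $\nu_n=\sum_{i=1}^{N_n}\lambda_{n,i}\delta_{x_{n,i}}$ on $\mR^d$ with $\lambda_{n,i}>0$, where $n$ runs through an infinite set of positive integers. We call the sequence \emph{asymptotically exact} if there are $\eps_n\to0$ such that
\begin{equation}\label{AE}
\Big|\int p^2\,d\nu_n-\int p^2\,d\mu\Big|\leq\eps_n\|p\|^2,\qquad p\in\Pi_n .
\end{equation}
Positive cubature formulas of degree $2n$ or $2n+1$ satisfy this with $\eps_n=0$. The norm of a symmetric operator equals that of its quadratic form. Hence (\ref{AE}) implies
\begin{equation}\label{AE2}
\Big|\int p\bar q\,d\nu_n-\int p\bar q\,d\mu\Big|\leq\eps_n\|p\|\,\|q\|
\end{equation}
for all complex polynomials $p,q$ of degree at most $n$.

Let $\Omega=-\Omega$ be a convex body. We call it a \emph{tile} if it tiles $\mR^d$ by translations. Let $\Delta_L(\Omega)$ be its largest lattice packing density. The Cohn-Elkies bound is
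\[
\Delta(\Omega)=\inf_g\frac{|\Omega|\,g(0)}{\int g}.
\]
Here $g$ runs through the real, even, continuous and integrable functions that have a nonnegative Fourier transform, have $\int g>0$, and satisfy $g\leq0$ outside $2\Omega$. The choice $g=1_\Omega*1_\Omega$ shows that $\Delta(\Omega)\leq1$.

Both quantities are invariant under invertible linear maps. The ratios $|\Omega|/\Delta(\Omega)$ and $|\Omega|/\Delta_L(\Omega)$ increase with $\Omega$ and are homogeneous of degree $d$, so they depend continuously on $\Omega$. We write $\Delta_d$ for the value of $\Delta$ on ellipsoids.

\begin{theorem}\label{tiles}
Let $\Omega\subset\mR^d$ be a convex body.
\begin{enumerate}
\item[(i)] If $L^2(\Omega)$ has an orthogonal basis of exponentials, then $\Omega$ is a tile \cite{LM}.
\item[(ii)] A tile is a centrally symmetric polytope with centrally symmetric facets. The planar tiles are the parallelograms and the centrally symmetric hexagons, and these tile by a lattice \cite{McM}.
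\end{enumerate}
\end{theorem}

By an ellipse through $x$ with velocity $y$ we mean a curve
\begin{equation}\label{ellipse}
\gamma(\theta)=c+(x-c)\cos\theta+y\sin\theta ,
\end{equation}
which may degenerate to a segment. For $x\in\Int K$ put
\[
H_x(y)=\inf\{t>0: K\text{ contains an ellipse through $x$ with velocity }y/t\}.
\]
This is a norm, as Lemma \ref{duality} will also show. The \emph{frequency body} $\Omega_x$ is the convex body with support function $H_x$.

Let $\mu_K$ be the equilibrium measure of $K$ in the sense of pluripotential theory. It is a probability measure on $K$ that gives no mass to algebraic hypersurfaces \cite{Klimek}. Put $B_n=\sum_jp_j^2$, where $(p_j)$ is an orthonormal basis of $\Pi_n$ in $L^2(\mu)$.

\begin{theorem}\label{equil}
The following hold.
\begin{enumerate}
\item[(i)] On $\Int K$ one has $d\mu_K=d!\,(2\pi)^{-d}|\Omega_x|\,dx$ \cite{BLMR}.
\item[(ii)] The measures $D_n^{-1}B_n\,\mu$ converge weakly to $\mu_K$ \cite{BBW}.
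\end{enumerate}
\end{theorem}

Part (ii) is proved in \cite{BBW} under the Bernstein-Markov condition: for every $\eps>0$ one has $\|p\|_K\leq C_\eps e^{\eps n}\|p\|$ on $\Pi_n$. Our measures satisfy it. Indeed, the Remez inequality \cite{BG} provides $\eta>0$ such that $\|p\|_K\leq e^{\eps n}\sup_E|p|$ whenever $E\subset K$ and $|K\setminus E|\leq\eta$. Choose $s>0$ such that $w<s$ on a subset of $K$ of measure at most $\eta/2$. By Chebyshev's inequality, the set $E=\{x\in K: p(x)^2\leq2\|p\|^2/(s\eta)\}$ is then admissible.

\section{The Euclidean model}
\label{euclid}

\subsection{Construction of the model}
Let $\Omega=-\Omega$ be a convex body and put $m_\Omega=(2\pi)^d/|\Omega|$. An \emph{$\Omega$-rule} is a positive tempered measure $\sigma$ on $\mR^d$ such that the Fourier transform of $\sigma-du$ vanishes on $\Int2\Omega$. Translates of $\Omega$-rules are $\Omega$-rules. We write $\widehat\eta(\xi)=\int e^{-i\xi\cdot u}d\eta(u)$ and $Q_R=(-R/2,R/2)^d$.

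Take $\varphi\in C_c^\infty(\Int\Omega)$ and put $f(u)=\int\varphi(\xi)e^{i\xi\cdot u}d\xi$. Then $|f|^2$ is a Schwartz function with spectrum in $\Int2\Omega$. Every $\Omega$-rule therefore satisfies
\begin{equation}\label{parseval}
\int|f|^2d\sigma=\int|f|^2du=(2\pi)^d\int|\varphi|^2d\xi .
\end{equation}

\begin{lemma}\label{rules}
The following hold, with constants that do not depend on the $\Omega$-rule $\sigma$.
\begin{enumerate}
\item[(i)] The masses of unit balls are bounded, and the set of $\Omega$-rules is vaguely compact.
\item[(ii)] Every atom has mass at most $m_\Omega$.
\item[(iii)] Let $\psi\in C_c^\infty(Q_1)$ and $\psi_R(u)=\psi(u/R)$. For every $M$ one has $\widehat{\psi_R\sigma}=\widehat{\psi_R}+O(R^{-M})$ as $R\to\infty$, uniformly on compact subsets of $\Int2\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply (\ref{parseval}) to the translates of one function $f$ with $|f|\geq1$ on the unit ball. This gives the bound in (i). Under this bound, vague convergence implies convergence as tempered distributions, and compactness follows.

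For (ii), apply (\ref{parseval}) with $\varphi$ tending in $L^2$ to $1_\Omega(\xi)e^{-i\xi\cdot u_0}$, where $u_0$ is the atom.

For (iii), take a Schwartz function $\kappa$ such that $\widehat\kappa$ equals $1$ near the origin and has sufficiently small support. For $\xi$ in the given compact set, $\sigma-du$ annihilates $(\psi_R*\kappa)(u)e^{-i\xi\cdot u}$. The function $\psi_R-\psi_R*\kappa$ has Fourier transform $(1-\widehat\kappa)R^d\widehat\psi(R\,\cdot)$, so all its Schwartz seminorms are $O(R^{-M})$. Now use (i).
\end{proof}

\subsection{The density of the nodes}
Define
\[
\rho(\Omega)=m_\Omega\,\liminf_{R\to\infty}\ R^{-d}\inf_\sigma\#(Q_R\cap\supp\sigma),
\]
where the infimum is taken over all $\Omega$-rules.

\begin{theorem}\label{density}
One has $\rho(\Omega)\geq1/\Delta(\Omega)\geq 1$. If $\Omega$ is not a tile, then $\rho(\Omega)>1$.
\end{theorem}

\begin{proof}
Let $g_0$ be admissible in the definition of $\Delta(\Omega)$. Fix $0<\theta<1$ and put $g=g_0(\cdot/\theta)$, so that $g\leq0$ outside $2\theta\Omega$. The function $F(u)=\int g(\xi)e^{i\xi\cdot u}d\xi$ is nonnegative.

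Take $\psi\in C_c^\infty(Q_1)$ with $0\leq\psi\leq1$. Suppose that $Q_R$ contains $N<\infty$ points of $\supp\sigma$, and put $\eta=\psi_R\sigma$. Keeping only the diagonal terms and using the Cauchy-Schwarz inequality, we find
\[
\frac{F(0)\,\widehat\eta(0)^2}{N}\leq\iint F(u-v)\,d\eta(u)\,d\eta(v)=\int g\,|\widehat\eta|^2\leq\int_{2\theta\Omega}g\,|\widehat\eta|^2 .
\]
By Lemma \ref{rules}(iii), $\widehat\eta(0)=R^d\int\psi+o(1)$, and the right-hand side equals $(2\pi)^dg(0)R^d\int\psi^2+o(R^d)$. Both estimates are uniform in $\sigma$. Hence
\[
\rho(\Omega)\geq\frac{\int g}{|\Omega|\,g(0)}\cdot\frac{(\int\psi)^2}{\int\psi^2}.
\]
Letting $\psi\to1_{Q_1}$ and $\theta\to1$ proves the first claim.

Suppose now that $\rho(\Omega)=1$. Then there are $R_k\to\infty$ and $\Omega$-rules $\sigma_k$ with $(1+o(1))R_k^d/m_\Omega$ points of support in $Q_{R_k}$. Lemma \ref{rules}(iii) at $\xi=0$ gives $\sigma_k(Q_{R_k})\geq(1-o(1))R_k^d$. Consequently
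\[
\sum_{u\in Q_{R_k}\cap\,\supp\sigma_k}\big(m_\Omega-\sigma_k(\{u\})\big)=o(R_k^d),
\]
and all terms are nonnegative by Lemma \ref{rules}(ii). If $L_k\to\infty$ slowly enough, the part of this sum over some subcube of side $L_k$ tends to zero. Translate these subcubes to the origin and pass to a vague limit $\sigma$, which is again an $\Omega$-rule.

On any compact set, the translated measures eventually consist of boundedly many atoms, whose masses tend to $m_\Omega$. So $\sigma$ is atomic and its masses are integer multiples of $m_\Omega$. By Lemma \ref{rules}(ii), $\sigma=m_\Omega\sum_{u\in\Lambda}\delta_u$ for some set $\Lambda$.

Formula (\ref{parseval}) now says that the unit vectors $|\Omega|^{-1/2}e^{-iu\cdot\xi}$, $u\in\Lambda$, satisfy Parseval's identity on a dense subspace of $L^2(\Omega)$, and hence on the whole space. Applied to one of these vectors, the identity shows that it is orthogonal to all the others. They thus form an orthonormal basis, and $\Omega$ is a tile by Theorem \ref{tiles}(i).
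\end{proof}

\section{The frequency body}
\label{freq}

\subsection{Description by affine partitions of unity}
Let $\mathcal C$ be the cone of affine functions that are nonnegative on $K$. If $K$ contains the ball of radius $r$ about $x$, then
\begin{equation}\label{harnack}
r|\nabla\ell|\leq\ell(x),\qquad\ell\in\mathcal C .
\end{equation}
A \emph{partition} is a finite family of nonzero $\ell_j\in\mathcal C$ with $\sum_j\ell_j=1$. It defines an affine map from $K$ into a simplex.

\begin{lemma}\label{duality}
For $x\in\Int K$ one has
\begin{equation}\label{fisher}
H_x(y)^2=\max_{(\ell_j)}\ \sum_j\frac{(\nabla\ell_j\cdot y)^2}{\ell_j(x)},
\end{equation}
where the maximum is over all partitions. The body $K$ contains an ellipse through $x$ with velocity $y$ if and only if $H_x(y)\leq1$.
\end{lemma}

\begin{proof}
Denote the supremum in (\ref{fisher}) by $S$. Write $\ell_j(z)=t_j(1+b_j\cdot(z-x))$. Then the $b_j$ range over a compact set, the constraints read $\sum t_j=1$ and $\sum t_jb_j=0$, and the sum in (\ref{fisher}) equals $\sum t_j(b_j\cdot y)^2$. The supremum is attained, since the convex hull of a compact set in $\mR^{d+1}$ is compact.

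By homogeneity, it remains to show that an ellipse exists if and only if $S\leq1$. Put $z=2c-x$. The minimum of a nonzero $\ell\in\mathcal C$ on the ellipse (\ref{ellipse}) is
\[
\frac{\ell(x)+\ell(z)}2-\sqrt{\Big(\frac{\ell(x)-\ell(z)}2\Big)^2+(\nabla\ell\cdot y)^2}.
\]
So the ellipse lies in $K$ if and only if
\begin{equation}\label{inside}
(\nabla\ell\cdot y)^2\leq\ell(x)\ell(z),\qquad\ell\in\mathcal C .
\end{equation}
In that case equality holds in (\ref{inside}) for every $\ell$ that vanishes at a point of the ellipse. Dividing (\ref{inside}) by $\ell(x)$ and summing over a partition gives $S\leq1$.

Conversely, suppose that $S\leq1$. For $\ell\in\mathcal C$, let $\Phi(\ell)$ be the supremum of the sum in (\ref{fisher}) over all decompositions $\ell=\sum\ell_j$ into nonzero elements of $\mathcal C$. This function is finite by (\ref{harnack}), positively homogeneous and concave. The constant $1$ is an interior point of $\mathcal C$. Hence there is a linear functional $\beta$ on the affine functions with $\beta\geq\Phi$ on $\mathcal C$ and $\beta(1)=S$. The functional $\ell\mapsto\beta(\ell)+(1-S)\ell(x)$ sends $1$ to $1$, so it is evaluation at some point $z$. This point satisfies (\ref{inside}).
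\end{proof}

It follows from (\ref{harnack}) and (\ref{fisher}) that $\Omega_x$ depends continuously on $x$. We will need three special cases.

\emph{Simplices.} Every partition of a simplex arises from the barycentric coordinates by a stochastic matrix. By the Cauchy-Schwarz inequality, the barycentric coordinates attain the maximum in (\ref{fisher}). So $\Omega_x$ is an ellipsoid.

\emph{Strips.} For $a\neq0$ put
\[
q_a(x)=\big(h_K(a)-a\cdot x\big)\big(h_K(-a)+a\cdot x\big).
\]
The two factors, divided by their sum, form a partition. This gives
\begin{equation}\label{strip}
H_x(y)^2\geq(a\cdot y)^2/q_a(x).
\end{equation}
The range $[\alpha,\beta]$ of $a\cdot\gamma$ on the ellipse (\ref{ellipse}) satisfies $(\beta-a\cdot x)(a\cdot x-\alpha)=(a\cdot y)^2$. Thus, if $\gamma$ lies in $K$ and $(a\cdot y)^2=q_a(x)$, then $\gamma$ meets both supporting hyperplanes of $K$ orthogonal to $a$.

\emph{Symmetric bodies.} Let $K=-K$, with polar body $K^\circ$. The ellipse (\ref{ellipse}) with $c=0$ lies in $K$ if $(a\cdot x)^2+(a\cdot y)^2\leq1$ for all extreme points $a$ of $K^\circ$. Together with (\ref{strip}), this gives the known formula \cite{BT}
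\begin{equation}\label{symm}
\Omega_x=\overline{\operatorname{conv}}\Big\{\frac{a}{\sqrt{1-(a\cdot x)^2}}:a\text{ an extreme point of }K^\circ\Big\}.
\end{equation}
For the unit ball this is the ellipsoid $|\xi|^2-(\xi\cdot x)^2\leq1$. For the cube it is a linear image of the regular cross-polytope.

\subsection{Polynomial plane waves}

\begin{lemma}\label{waves}
Let $x\in\Int K$, $0<\theta<\theta'<1$ and $\xi\in\theta\Omega_x$. For large $n$ there are complex polynomials $e_n$ of degree at most $\theta'n$, uniformly bounded on $K$, such that $e_n(x+u/n)\to e^{i\xi\cdot u}$ locally uniformly in $u\in\mR^d$.
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_r$ be a partition with $r\geq 2$. The map
\[
\zeta(z)=\big(\sqrt{\ell_1(z)},\dots,\sqrt{\ell_r(z)}\big)
\]
sends $K$ into the unit sphere of $\mR^r$. Put $\zeta_0=\zeta(x)$. For a unit vector $v\perp\zeta_0$, we call
\[
\xi_v=\sum_j\frac{v_j\nabla\ell_j}{\sqrt{\ell_j(x)}}
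\]
a basic frequency. The vector with entries $\nabla\ell_j\cdot y/\sqrt{\ell_j(x)}$ is orthogonal to $\zeta_0$, because $\sum\nabla\ell_j=0$. So (\ref{fisher}) states that $\Omega_x$ is the closed convex hull of all basic frequencies.

Fix $t>0$, put $k=\lfloor tn\rfloor$ and $l=\lfloor\sqrt n\rfloor$, and define
\begin{align*}
G(\zeta)&=\big(\zeta\cdot(\zeta_0+iv)\big)^{2k}(\zeta\cdot\zeta_0)^{2l},\\
E_n(z)&=\frac12\sum_{s\in\{\pm1\}^r}G\big(s_1\zeta_1(z),\dots,s_r\zeta_r(z)\big).
\end{align*}
Only monomials that are even in each variable survive the summation. Hence $E_n$ is a polynomial in $z$ of degree at most $k+l$. Since $|G|\leq1$ on the sphere, $|E_n|\leq2^r$ on $K$.

At $z=x+u/n$, with $u$ bounded, we have
\[
\zeta\cdot\zeta_0=1+O(n^{-2}),\qquad\zeta\cdot v=\frac{\xi_v\cdot u}{2n}+O(n^{-2}).
\]
The two terms with $s=\pm(1,\dots,1)$ therefore tend to $e^{it\xi_v\cdot u}$. For every other $s$ one has $|\sum_js_j\ell_j(x)|<1$, and the factor with exponent $2l$ tends to zero. So $E_n(x+u/n)\to e^{it\xi_v\cdot u}$.

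Finally, a convex set contains the interior of its closure. We can thus write $\xi$ as a finite sum $\sum t_h\xi_h$, with $\xi_h$ basic, $t_h>0$ and $\sum t_h<\theta'$. The product of the corresponding polynomials $E_n$ has the required properties.
\end{proof}

\subsection{Frequency bodies that tile}
Put $K_0=\frac12(K-K)$. A facet of a convex body is a face of dimension $d-1$. There are at most countably many facets.

\begin{lemma}\label{vertex}
If $\Omega_x$ is a polytope, then each of its vertices has the form $a/\sqrt{q_a(x)}$, with $a$ the unit normal of a facet of $K_0$.
\end{lemma}

\begin{proof}
Let $\xi$ be a vertex. Choose $y_0$ with $\xi\cdot y_0=1$ such that $H_x(y)=\xi\cdot y$ for all $y$ near $y_0$. Take a partition that attains the maximum in (\ref{fisher}) at $y_0$. On the hyperplane $\xi\cdot y=1$, the corresponding sum of squares has a local maximum at $y_0$. It is therefore constant there, so that all $\nabla\ell_j$ are parallel to $\xi$.

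The partition thus comes from a partition of the interval $\{\xi\cdot z:z\in K\}$, which is a simplex. Hence equality holds in (\ref{strip}) for $a=\xi$ and $y=y_0$, which means that $q_\xi(x)=1$. This is the stated form, with $a=\xi/|\xi|$.

Let $F_\pm$ be the faces of $K$ with outer normals $\pm\xi$. For $y$ near $y_0$ with $\xi\cdot y=1$, Lemma \ref{duality} gives an ellipse (\ref{ellipse}) in $K$. As $(\xi\cdot y)^2=q_\xi(x)$, it meets $F_\pm$ in antipodal points $p_\pm$. In particular $\xi\cdot c$, and with it the function $\xi\cdot\gamma(\theta)$, does not depend on $y$. So $p_+=\gamma(\theta_0)$ for a fixed $\theta_0\in(0,\pi)$, and
\[
y\sin\theta_0=\frac{p_+-p_-}2-\Big(x-\frac{p_++p_-}2\Big)\cos\theta_0 .
\]
The differences of such vectors $y$ span $\xi^\perp$. It follows that the directions of $F_+$ and $F_-$ together span $\xi^\perp$. So the face $\frac12(F_+-F_-)$ of $K_0$ is a facet.
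\end{proof}

\begin{theorem}\label{class}
The body $\Omega_x$ is a tile for almost every $x\in\Int K$ if and only if $d=2$ and $K$ is a parallelogram or a centrally symmetric hexagon.
\end{theorem}

\begin{proof}
For these two kinds of polygons, (\ref{symm}) shows that $\Omega_x$ is a centrally symmetric polygon with at most six vertices. We turn to the converse.

\emph{The case $d\geq3$.} Suppose that $\Omega_x$ is a tile. Any one of its facets is centrally symmetric and of dimension at least two. It therefore has four distinct vertices with $\xi_1+\xi_2=\xi_3+\xi_4$. No two of them are parallel, as they lie in a hyperplane that misses the origin. By Lemma \ref{vertex},
\begin{equation}\label{four}
\frac{a_1}{\sqrt{q_{a_1}(x)}}+\frac{a_2}{\sqrt{q_{a_2}(x)}}-\frac{a_3}{\sqrt{q_{a_3}(x)}}-\frac{a_4}{\sqrt{q_{a_4}(x)}}=0
\end{equation}
for one of countably many quadruples of pairwise nonparallel unit vectors.

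For a fixed quadruple, the left-hand side of (\ref{four}) is real analytic on $\Int K$. For $j=2,3,4$, differentiate it along a vector that is orthogonal to $a_j$ but not to $a_1$. This removes the last three terms. It does not remove the first, which is a nonpolynomial function of $a_1\cdot x$. So (\ref{four}) holds only on a null set, and $\Omega_x$ is a tile for almost no $x$.

\emph{The case $d=2$.} By continuity, $\Omega_x$ is a polygon with at most six vertices for every $x\in\Int K$. It suffices to show that $K$ is centrally symmetric. Indeed, with the centre as origin, (\ref{symm}) then gives $\Omega_0=K^\circ$. We may assume that $\partial K$ is not an ellipse, and we proceed in three steps.

\emph{Step 1.} Let $E$ be a possibly degenerate ellipse centred at the origin. Suppose that $c+E\subset K$, that no larger homothetic copy fits in $K$, and that the curve $c+E$ meets $\Int K$. We claim that $E$ meets an edge of $K_0$.

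The origin lies in the convex hull of the outer unit normals of the supporting lines of $K$ that meet $c+E$. Otherwise a small translation would move $c+E$ into $\Int K$. So there is a partition each member of which vanishes somewhere on $c+E$. Write $c+E$ in the form (\ref{ellipse}) with $x\in\Int K$. The case of equality in (\ref{inside}) gives $H_x(y)=1$. By Lemma \ref{vertex}, $(a\cdot y)^2=q_a(x)$ for the normal $a$ of some edge of $K_0$. Hence $c+E$ meets both supporting lines orthogonal to $a$, that is, $h_E(a)=h_{K_0}(a)$. As $E\subset K_0$, the claim follows.

\emph{Step 2.} We draw two consequences. First, a nondegenerate ellipse in $K$ always meets $\Int K$. So by Step 1, every nondegenerate ellipse in $K_0$ centred at the origin has a translate in $K$.

Second, Step 1 applies to a longest chord of $K$ in any direction that is not the direction of an edge of $K$. So all but countably many points of $\partial K_0$ lie on edges. In particular, the set $A$ of unit normals at the smooth points of $\partial K_0$ is countable. Moreover, the surface area measure $S_{K_0}=\frac12(S_K+S_{-K})$ is purely atomic, and hence so is $S_K$.

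\emph{Step 3.} Let $e$ be an edge of $K_0$, with unit normal $a$ and unit tangent $v$. For $p$ in the relative interior of $e$, let $s(p)>0$ be the largest number for which the ellipse
\[
E_p=\{p\cos\theta+s(p)v\sin\theta:\theta\in\mR\}
\]
lies in $K_0$. The function $s$ is concave, hence continuous. By maximality, $E_p$ meets $\partial K_0$ at a point other than $\pm p$. That point is smooth, and its normal $a'\in A$ is not parallel to $a$.

By Step 2, some translate $c(p)+E_p$ lies in $K$. The ellipse has the same width as $K$ in the directions $a$ and $a'$, so $c(p)$ is determined by $a$ and $a'$. Thus $c(p)$ is unique and takes countably many values. By uniqueness and compactness it is continuous in $p$. It is therefore a constant $c$.

We conclude that $c+e$ and $c-e$ lie in $K$. The faces of $K$ with normals $\pm a$ are thus at least as long as $e$. Their average length is that of $e$, so they are equally long. As $S_K$ is purely atomic, this shows that $S_K=S_{-K}$. Hence $K$ is centrally symmetric.
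\end{proof}

\section{Connection with cubature formulas}
\label{connection}

In this section $(\nu_n)$ is an asymptotically exact sequence.

\subsection{The scaling limit}
Let $x\in\Int K$ be a Lebesgue point of $w$ with $w(x)>0$. Almost every point of $K$ is of this kind. Put
\[
\sigma_{n,x}=\frac{n^d}{w(x)}\sum_i\lambda_{n,i}\,\delta_{n(x_{n,i}-x)} .
\]

\begin{theorem}\label{limit}
The measures $\sigma_{n,x}$ are uniformly bounded on each compact set, and each of their vague limit points is an $\Omega_x$-rule.
\end{theorem}

\begin{proof}
We write $z=x+u/n$. Fix $0<\theta<\theta'<1$, and choose $c>0$ with $c|z-x|\leq1$ on $K$. For $\eta>0$, let $k$ be an odd integer with $k=\eta n/c+O(1)$, and put
\[
b_n(z)=\prod_{j=1}^d\left(\frac{T_k(c(z_j-x_j))}{kc(z_j-x_j)}\right)^{2d+2},
\]
where $T_k(t)=\pm\sin(k\arcsin t)$ is the Chebyshev polynomial. Then $b_n$ is a polynomial. If $\eta$ is small, its degree is at most $(1-\theta')n-1$ for large $n$. Since $|T_k(t)|\leq\min(1,k|t|)$ on $[-1,1]$, we have
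\[
|b_n(z)|\leq C_\eta(1+|u|)^{-2d-2},\qquad z\in K .
\]
Moreover, locally uniformly in $u$,
\[
b_n(x+u/n)\to\beta_\eta(u)=\prod_{j=1}^d\Big(\frac{\sin\eta u_j}{\eta u_j}\Big)^{2d+2}.
\]

Take $\xi\in\theta\Omega_x$ and put $p_n=b_ne_n$, with $e_n$ as in Lemma \ref{waves}. For $\xi=0$ we take $e_n=1$. As $x$ is a Lebesgue point, the decay of $b_n$ gives
\[
\frac{n^d}{w(x)}\int p_n^2\,d\mu\to\int\beta_\eta^2\,e^{2i\xi\cdot u}du,\qquad n^d\int(1+|u|^2)|p_n|^2d\mu=O(1).
\]
The polynomials $p_n$ and $u_jp_n$ have degree at most $n$. So (\ref{AE2}) yields
\begin{equation}\label{tight}
\int p_n^2\,d\sigma_{n,x}\to\int\beta_\eta^2\,e^{2i\xi\cdot u}du,\qquad\int(1+|u|^2)|p_n|^2d\sigma_{n,x}=O(1),
\end{equation}
where $p_n$ is now read as a function of $u$. These integrals include the nodes outside $K$. Taking $\xi=0$ and $\eta$ small proves that the $\sigma_{n,x}$ are bounded on compact sets.

Let $\sigma$ be a vague limit point. The second estimate in (\ref{tight}) controls the tails in the first, so that
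\[
\int\beta_\eta^2\,e^{2i\xi\cdot u}d\sigma=\int\beta_\eta^2\,e^{2i\xi\cdot u}du,\qquad\xi\in\theta\Omega_x ,
\]
for all small $\eta$. The case $\xi=0$ shows that $\sigma(Q_{1/\eta})=O(\eta^{-d})$, so $\sigma$ is tempered. The general case shows that the Fourier transform of $\beta_\eta^2(\sigma-du)$ vanishes on $2\theta\Omega_x$. As $\eta\to0$, these measures tend to $\sigma-du$ as tempered distributions. Letting $\theta\to1$ completes the proof.
\end{proof}

\subsection{Lower bounds for the number of nodes}

\begin{theorem}\label{main}
Every asymptotically exact sequence, and in particular every sequence of positive cubature formulas of degree $2n$, satisfies
\[
\liminf_{n\to\infty}\frac{N_n}{D_n}\geq1+\int_{\Int K}\Big(\frac1{\Delta(\Omega_x)}-1\Big)\,d\mu_K(x).
\]
\end{theorem}

\begin{proof}
We may assume that the lower limit is finite. After passing to a subsequence, it is a limit, and the measures $\kappa_n=D_n^{-1}\sum_i\delta_{x_{n,i}}$ converge vaguely to a measure $\kappa$. We estimate $\kappa$ separately on the interior and on the boundary of $K$.

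Let $M_{n,R}(x)$ be the number of nodes in $x+Q_{R/n}$. Define the measurable function
\[
f(x)=m_{\Omega_x}\liminf_{R\to\infty}\ R^{-d}\liminf_{n\to\infty}M_{n,R}(x),
\]
where $R$ runs through the integers. The number of points of the support in an open set is lower semicontinuous under vague convergence. Theorem \ref{limit} therefore gives $f(x)\geq\rho(\Omega_x)$ almost everywhere.

Let $L\subset\Int K$ be compact, and let $L'\subset\Int K$ be a compact neighbourhood of $L$. For fixed $R$ and large $n$,
\[
\int_LM_{n,R}(x)\,dx\leq(R/n)^dD_n\,\kappa_n(L').
\]
We also have $\limsup\kappa_n(L')\leq\kappa(L')$. Apply Fatou's lemma twice, use Theorem \ref{equil}(i), and let $L$ exhaust $\Int K$. This gives
\[
\kappa(\Int K)\geq\int_{\Int K}f\,d\mu_K .
\]

Next we show that $\kappa\geq\mu_K$. Applying (\ref{AE}) to the reproducing kernel of $\Pi_n$ at a node, we find $\lambda_{n,i}B_n(x_{n,i})\leq1+\eps_n$. Put $n'=n-\lfloor\sqrt n\rfloor$. As $B_{n'}\leq B_n$, we have
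\[
D_n^{-1}B_{n'}\nu_n\leq(1+\eps_n)\kappa_n .
\]
Fix a polynomial $q$, and let $(p_j)$ be an orthonormal basis of $\Pi_{n'}$. For large $n$ we may apply (\ref{AE2}) to the pairs $qp_j$, $p_j$. Summing over $j$ gives
\[
\Big|\int qB_{n'}\,d\nu_n-\int qB_{n'}\,d\mu\Big|\leq\eps_nD_n\|q\|_K .
\]
By Theorem \ref{equil}(ii), all moments of $D_n^{-1}B_{n'}\nu_n$ converge to those of $\mu_K$. As $\mu_K$ has compact support, these measures converge weakly to $\mu_K$. So $\kappa\geq\mu_K$, and in particular $\kappa(\partial K)\geq\mu_K(\partial K)$.

Adding the two estimates, we obtain
\begin{equation}\label{total}
\lim\frac{N_n}{D_n}\geq1+\int_{\Int K}(f-1)\,d\mu_K .
\end{equation}
It remains to use $f(x)\geq\rho(\Omega_x)\geq1/\Delta(\Omega_x)$, from Theorem \ref{density}.
\end{proof}

\begin{theorem}\label{strict}
Suppose that $d\geq3$, or that $d=2$ and $K$ is neither a parallelogram nor a centrally symmetric hexagon. Then there is $c_K>0$, depending only on $K$, such that
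\[
\liminf_{n\to\infty}N_n/D_n\geq1+c_K
\]
for every weight $w$ and every asymptotically exact sequence.
\end{theorem}

\begin{proof}
By Theorems \ref{density} and \ref{class}, we have $\rho(\Omega_x)\geq1$ everywhere, and the set where $\rho(\Omega_x)>1$ is not a null set. So for some $t>0$, the set where $\rho(\Omega_x)\geq1+t$ has outer $\mu_K$-measure $s>0$. Both numbers depend only on $K$. Now (\ref{total}) gives the result with $c_K=st$.
\end{proof}

\begin{remark}
A formula of degree at least $2n$ with exactly $D_n$ real nodes is automatically positive, as one sees by integrating the squares of the Lagrange polynomials. Hence none of the bodies in Theorem \ref{strict} carries Gaussian cubature formulas of arbitrarily high degree, for any weight.
\end{remark}

For the three classical domains the constants are explicit.

\begin{corollary}\label{numbers}
Let $w$ be any weight.
\begin{enumerate}
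\item[(i)] If $K$ is a simplex or a ball, then $\liminf N_n/D_n\geq\Delta_d^{-1}$.
\item[(ii)] If $K$ is a cube and $d$ is sufficiently large, then $\liminf N_n/D_n\geq1.15^d$.
\end{enumerate}
\end{corollary}

\begin{proof}
In all cases $\mu_K(\partial K)=0$. In (i), every $\Omega_x$ is an ellipsoid.

In (ii), every $\Omega_x$ is a linear image of the regular cross-polytope $X$. Let $B$ be the ball inscribed in $X$. Then $|X|/\Delta(X)\geq|B|/\Delta_d$, and Stirling's formula gives $(|B|/|X|)^{1/d}\to\sqrt{\pi/(2e)}$. Cohn and Zhao \cite{CZ} showed that $\Delta_d$ is at least as strong as the Kabatiansky-Levenshtein bound, so that $\Delta_d^{-1}\geq2^{(0.599-o(1))d}$. Finally, $2^{0.599}\sqrt{\pi/(2e)}>1.15$.
\end{proof}

The computations of \cite{CE} give
\[
\Delta_2^{-1}>1.1026,\qquad\Delta_3^{-1}>1.282,\qquad\Delta_4^{-1}>1.543 .
\]
For instance, a positive formula of large degree $m$ on a triangle or a disc needs more than $0.1378\,m^2$ nodes. The bounds of M\"oller's type give $(0.125+o(1))m^2$.

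\section{Lattice formulas}
\label{lattice}

We now construct asymptotically exact sequences. In the interior of $K$ we use lattices adapted to $\Omega_x$. For the remaining part of the measure we use the following sparsification theorem of Cohen, Nelson and Woodruff \cite{CNW}, which extends that of Batson, Spielman and Srivastava \cite{BSS}.

\begin{lemma}\label{sparse}
Let $A=\sum_iv_iv_i^T$ be a finite sum with $A\leq I$ and $\tr A\leq k$, where $k\geq1$. For $0<\eps<1$ there are numbers $s_i\geq0$, at most $Ck/\eps^2$ of them nonzero, such that $\sum_is_iv_iv_i^T-A$ has operator norm at most $\eps$. Here $C$ is an absolute constant.
\end{lemma}

\begin{theorem}\label{upper}
Let $K$ be a polytope or a ball. Suppose that $w$ is smooth on $\Int K$ and that $w(x)\geq c\operatorname{dist}(x,\partial K)^\alpha$ for some $c,\alpha>0$. Then there is an asymptotically exact sequence, with nodes in $K$, such that
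\[
\limsup_{n\to\infty}\frac{N_n}{D_n}\leq\int_{\Int K}\frac{d\mu_K(x)}{\Delta_L(\Omega_x)} .
\]
\end{theorem}

\begin{proof}
By Markov's inequality, every $p\in\Pi_n$ satisfies $|p|\geq\frac12\|p\|_K$ on some ball in $K$ whose radius is of order $n^{-2}$. The assumption on $w$ then gives
\begin{equation}\label{nik}
\|p\|_K\leq Cn^C\|p\|,\qquad p\in\Pi_n .
\end{equation}
Fix $0<\eps<1$, and put $V(x)=|\Omega_x|/\Delta_L(\Omega_x)$.

\emph{Step 1: local formulas.} Let $x\in\Int K$. Take a densest lattice packing of $(1+\eps)\Omega_x$, with lattice $\Lambda^*$ of covolume $(1+\eps)^dV(x)$. Let $\Lambda$ consist of all $z$ with $k\cdot z\in2\pi\mZ$ for every $k\in\Lambda^*$. Its covolume is $v=(2\pi)^d(1+\eps)^{-d}/V(x)$.

No nonzero point of $\Lambda^*$ lies in the interior of $2(1+\eps)\Omega_x$. We can therefore choose a finite set $Y\subset\{y:H_x(y)<1\}$ and a constant $c_0>0$ such that
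\[
\max_{y\in Y}k\cdot y\geq2+c_0|k|,\qquad k\in\Lambda^*\setminus\{0\}.
\]

For $y\in Y$ there is an ellipse $\gamma$ through $x$ with velocity $y$ that lies in $\Int K$. Indeed, take an ellipse in $K$ with slightly larger velocity, and contract it towards $x$. For $q\in\Pi_{2n}$ and small $b\in\mR^d$, the function $q(\gamma(\theta)+b)$ is a trigonometric polynomial of degree at most $2n$, bounded by $\|q\|_K$. At $\theta=is$ its modulus is thus at most $e^{2n|s|}\|q\|_K$. Now $\gamma(is)=x+(x-c)(\cosh s-1)+iy\sinh s$, with $c$ the centre of $\gamma$. So there are a neighbourhood $U_x\subset\Int K$ of $x$ and $t_0>0$ such that
\begin{equation}\label{BW}
|q(z+ity)|\leq e^{2nt}\|q\|_K,\qquad z\in U_x,\quad0\leq t\leq t_0,\quad y\in Y .
\end{equation}
We shrink $U_x$ so that $V(x)\leq(1+\eps)V(z)$ for $z\in U_x$.

Let $\phi\in C_c^\infty(U_x)$. Poisson summation gives
\begin{equation}\label{poisson}
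\frac v{n^d}\sum_{z\in\Lambda/n}\phi(z)q(z)-\int\phi q\,dz=\sum_{k\in\Lambda^*\setminus\{0\}}\int\phi\,G_k\,dz,
\end{equation}
where $G_k(z)=q(z)e^{ink\cdot z}$. For a given $k$, choose $y\in Y$ with $k\cdot y\geq2+c_0|k|$. By (\ref{BW}), we have $|G_k(z+ity)|\leq e^{-c_0n|k|t}\|q\|_K$. Put $\Phi(z,t)=\sum_{j=0}^M(it)^j\partial_y^j\phi(z)/j!$. Integration by parts shows that
\[
\frac d{dt}\int\Phi(z,t)\,G_k(z+ity)\,dz=-\frac{i(it)^M}{M!}\int\partial_y^{M+1}\phi(z)\,G_k(z+ity)\,dz .
\]
Integrating from $0$ to $t_0$, we find $|\int\phi\,G_k\,dz|\leq C_M(n|k|)^{-M-1}\|q\|_K$. Take $M$ large and $q=p^2$. By (\ref{nik}), the expression (\ref{poisson}) is then $o(1)\|p\|^2$, uniformly in $p\in\Pi_n$.

\emph{Step 2: patching.} We have $\mu_K(\partial K)=0$, and $\mu_K$ is absolutely continuous on $\Int K$. So there are finitely many disjoint open cubes, each contained in some $U_x$, and smooth functions $0\leq\chi_j\leq1$ with compact support in these cubes, such that $\chi=\sum\chi_j$ satisfies $\int(1-\chi)\,d\mu_K<\eps^3$.

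Apply Step 1 with $\phi=\chi_jw$, and add the resulting lattice sums. We obtain a positive discrete measure that reproduces $\int p^2\chi\,d\mu$ up to $o(1)\|p\|^2$. By Theorem \ref{equil}(i), its number of nodes is at most
\[
\Big((1+\eps)^{d+1}\int_{\Int K}\frac{d\mu_K(x)}{\Delta_L(\Omega_x)}+o(1)\Big)D_n .
\]

\emph{Step 3: the remainder.} Let $A$ be the operator on $\Pi_n\subset L^2(\mu)$ with quadratic form $\int p^2(1-\chi)\,d\mu$. Then $0\leq A\leq I$. By Theorem \ref{equil}(ii), $\tr A=\int(1-\chi)B_n\,d\mu\leq\eps^3D_n$ for large $n$. By Carath\'eodory's theorem, the quadratic form is a finite positive combination of the forms $p\mapsto p(z)^2$ with $z\in K$. Lemma \ref{sparse} replaces it by such a combination with at most $C\eps D_n$ terms, with an error of at most $\eps\|p\|^2$.

The sum of the measures from Steps 2 and 3 satisfies (\ref{AE}) with $\eps+o(1)$ in place of $\eps_n$. Letting $\eps$ tend to zero slowly with $n$ proves the theorem.
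\end{proof}

\begin{corollary}\label{sharp}
Let $w=1$.
\begin{enumerate}
\item[(i)] A convex body of dimension $d\geq2$ carries an asymptotically exact sequence with $N_n/D_n\to1$ if and only if it is a parallelogram or a centrally symmetric hexagon.
\item[(ii)] On a simplex or a ball, the least value of $\liminf N_n/D_n$ over all asymptotically exact sequences is $384/\pi^4$ for $d=8$, and $12!/\pi^{12}$ for $d=24$. For $d=2$ the infimum lies between $1.1026$ and $\sqrt{12}/\pi<1.1027$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), necessity is Theorem \ref{strict}. For the two exceptional kinds of polygons, $\Delta_L(\Omega_x)=1$ by (\ref{symm}) and Theorem \ref{tiles}(ii). Sufficiency thus follows from Theorems \ref{main} and \ref{upper}.

For $d=8$ and $d=24$, the bound $\Delta_d$ equals the density $\pi^4/384$ of the $E_8$ lattice \cite{Via} and the density $\pi^{12}/12!$ of the Leech lattice \cite{CKMRV}, respectively. The hexagonal lattice has density $\pi/\sqrt{12}$. Part (ii) now follows from Corollary \ref{numbers} and Theorem \ref{upper}.
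\end{proof}

\section{Conclusions and outlook}

We have shown that the number of nodes of a positive cubature formula is constrained by a packing problem for the frequency bodies $\Omega_x$. As a result, the classical bound (\ref{classical}) fails to be asymptotically sharp on all convex bodies of dimension at least two, apart from parallelograms and centrally symmetric hexagons. For asymptotically exact formulas this classification is complete, and we have found the optimal constant for the simplex and the ball in dimensions $8$ and $24$.

Three questions are not settled here. First, the formulas of Section \ref{lattice} are not exact, so the optimal constant for exact formulas may be larger than our bound. Second, parallelograms are true exceptions for exact formulas by \cite{MP}, but we do not know whether the same holds for some weight on a hexagon. Third, our lower bounds use the positivity of the coefficients and say nothing about formulas with coefficients of both signs.

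\end{document}
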